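\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\newcommand{\Parabolics}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\dist}{\mathsf{dist}}

\begin{document}

\title[A Short Proof of Virtual Amalgamation]{A Short Proof of the Amalgamation Theorem for Relatively Quasiconvex Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the combination theorem of Mart\'inez-Pedroza and Sisto for relatively quasiconvex subgroups $Q$ and $R$ with compatible parabolic subgroups. A pigeonhole argument shows that every geodesic from $Q$ to $R$ passes near $Q\cap R$, and the theorem then follows from thin quadrilaterals. The statement in the first arXiv version of their paper is false, as we show by two examples. We prove the corrected statement of the journal version, in a slightly stronger form.
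\end{abstract}
\maketitle

\section{Introduction}

This note concerns a question studied by Mart\'inez-Pedroza~\cite{MP09}, and later by Mart\'inez-Pedroza and Sisto~\cite{MSv1,MS12}.

\begin{problem}
When do two relatively quasiconvex subgroups of a relatively hyperbolic group generate their amalgamated product, and when is the subgroup they generate again relatively quasiconvex?
\end{problem}

Throughout, $G$ is hyperbolic relative to a finite collection $\Parabolics$ of subgroups, and $\dist$ is any proper left invariant metric on $G$.

\begin{definition}
Subgroups $Q,R<G$ have \emph{compatible parabolic subgroups} if, for each maximal parabolic subgroup $P$, the group $Q\cap R\cap P$ equals $Q\cap P$ or $R\cap P$. They have \emph{almost compatible parabolic subgroups} if, for each such $P$, it has finite index in $Q\cap P$ or in $R\cap P$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{MS12}}]\label{thm:MS}
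Let $Q,R<G$ be relatively quasiconvex with compatible parabolic subgroups, and let $H$ have finite index in $Q\cap R$. There is $M=M(Q,R,H,\dist)$ such that, whenever $Q'<Q$ and $R'<R$ satisfy $Q'\cap R'=H$ and
\[ \dist(1,g)\geq M \quad\text{for all } g\in (Q'\cup R')\setminus H, \]
the following hold.
\begin{enumerate}
\item The natural map $Q'\ast_H R'\to\langle Q'\cup R'\rangle$ is an isomorphism.
\item The group $\langle Q'\cup R'\rangle$ is relatively quasiconvex provided that $Q'$ and $R'$ are.
\end{enumerate}
\end{theorem}

The preprint of March 2012 \cite[Theorem 2]{MSv1} asserts more. There $M$ does not depend on $H$, and compatibility is required of $Q'$ and $R'$ instead of $Q$ and $R$. \emph{That statement is false}, and it needs both corrections. Example~\ref{ex:two} shows this for the compatibility hypothesis. For the constant, a cyclic group suffices.

\begin{example}\label{ex:one}
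Take $G=Q=R=\Z$ and $\Parabolics=\emptyset$, so that compatibility is vacuous. Given $M$, let $k>M$ be an integer, and let $Q'=2k\Z$ and $R'=3k\Z$. Then $Q'\cap R'$ has finite index in $Q\cap R$, and every nonzero element of $Q'\cup R'$ has length greater than $M$. But $Q'\ast_{Q'\cap R'}R'=\langle x,y\mid x^3=y^2\rangle$ is not abelian, so it does not embed in $G$.
\end{example}

A constant independent of $H$ does exist if one measures distances between cosets of $Q\cap R$. This is the form in which we prove the theorem.

\begin{theorem}\label{main}
Let $Q,R<G$ be relatively quasiconvex with almost compatible parabolic subgroups, and put $S=Q\cap R$. There is $M_0=M_0(Q,R,\dist)$ with the following property. Let $Q'<Q$ and $R'<R$, put $H=Q'\cap R'$, and suppose that
\begin{equation}\label{eq:deep}
\dist(S,gS)\geq M_0\quad\text{for all } g\in (Q'\cup R')\setminus H. \tag{$*$}
\end{equation}
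Then conclusion \textup{(1)} of Theorem~\ref{thm:MS} holds. If $H$ has finite index in $S$, then so does conclusion \textup{(2)}.
\end{theorem}

Theorem~\ref{thm:MS} follows at once, even for almost compatible $Q$ and $R$. Indeed, if $H$ has finite index in $S$, then each element of $S$ is within some fixed distance $c$ of $H$, so $\dist(S,gS)\geq\dist(H,gH)-2c$. The set $(Q'\cup R')\setminus H$ is a union of double cosets $HgH$, so $M=M_0+2c$ works.

Theorem~\ref{thm:MS} generalizes work of Gitik~\cite{Gi99} on hyperbolic groups and of Mart\'inez-Pedroza~\cite{MP09} on the case of a parabolic factor. Baker and Cooper~\cite{BC08} treated discrete groups of isometries of real hyperbolic space, and the notion of almost compatibility comes from their work. Yang~\cite{Ya12} treated the case of a fully quasiconvex factor. Minasyan and Mineh~\cite{MM22} obtained quasiconvex joins without any compatibility, under hypotheses on double cosets of which \eqref{eq:deep} is a simple relative.

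The proofs in \cite{MSv1,Ya12,MM22} all build a quasi-geodesic from a product of elements of $Q'$ and $R'$. In \cite{MSv1} one takes a product of minimal total length, and bounds the Gromov products at its corners using a bounded intersection lemma, cocompactness on horospheres and a parabolic approximation lemma. One then applies the local-to-global theorem and the Morse lemma.

Our proof uses none of these tools and constructs no quasi-geodesic. It has two steps. One pigeonhole argument shows that geodesics from $Q$ to $R$ pass near $S$ (Lemma~\ref{lem:separation}). Then, among the cosets of $S$ visited by an arbitrary reduced product, we examine the one farthest from a geodesic joining its ends.

Three ideas are borrowed. Looking at the horoball that contains the center of a triangle comes from~\cite{MSv1}. The pigeonhole argument extends the familiar one behind the bounded intersection lemma \cite[Lemma 4.2]{MP09}. The second step adapts to cosets the textbook proof that local geodesics stay near geodesics \cite[Theorem III.H.1.13]{BH99}.

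\begin{corollary}[Virtual Amalgamation]
Let $Q,R<G$ be relatively quasiconvex with almost compatible parabolic subgroups. If $S=Q\cap R$ is separable in $G$, then there are finite index subgroups $Q'<Q$ and $R'<R$ with $Q'\cap R'=S$ such that $\langle Q'\cup R'\rangle$ is relatively quasiconvex and naturally isomorphic to $Q'\ast_S R'$.
\end{corollary}

\begin{proof}
Choose a finite index subgroup $G'<G$ that contains $S$ and misses the finitely many $g\notin S$ with $\dist(1,g)<M_0$. Then $Q'=Q\cap G'$ and $R'=R\cap G'$ satisfy \eqref{eq:deep}. They are relatively quasiconvex, since they have finite index in $Q$ and $R$.
\end{proof}

For compatible parabolic subgroups this is due to Mart\'inez-Pedroza and Sisto. Mineh~\cite{Mi23} extended their result to the almost compatible case under stronger separability hypotheses. The corollary for residually finite $G$ in~\cite{MSv1} was derived from the false statement, and we make no claim about it.

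\section{Preliminaries}

\subsection{Gromov-hyperbolic Spaces}

Let $(X,d)$ be a proper geodesic metric space, and write $\N_r$ for closed $r$-neighborhoods. We use hyperbolicity in the form of $\delta$-thin triangles \cite[Proposition III.H.1.17]{BH99}. Thus every geodesic triangle has an \emph{internal point} on each side, and:
\begin{itemize}
\item the three internal points are within $\delta$ of each other;
\item if $m$ is the internal point of a side and $v$ is an end of that side, then $[m,v]$ lies in the $\delta$-neighborhood of the other side through $v$.
\end{itemize}
In particular, each side of a geodesic quadrilateral lies in the $2\delta$-neighborhood of the other three.

The \emph{Busemann function} of a geodesic ray $\rho$ is the $1$-Lipschitz function $\beta(x)=\lim_{t\to\infty}(d(x,\rho(t))-t)$. A \emph{horoball} centered at $\rho(\infty)$ is an open set $B$ such that $\{\beta<-\kappa\}\subset B\subset\{\beta<\kappa\}$ for some $\kappa\geq0$.

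\subsection{Relatively Quasiconvex Subgroups}

We use the same definitions as \cite{MSv1}, which are taken from Hruska~\cite{Hr10}. Relative hyperbolicity of $G$ means that $G$ acts properly discontinuously by isometries on a space $X$ as above, and preserves a family of disjoint horoballs, one centered at each parabolic point. If $U$ is their union, the action on $X-U$ is cocompact. The stabilizers of the horoballs are the maximal parabolic subgroups, that is, the conjugates of members of $\Parabolics$.

From now on, ``horoball'' means a member of this family. There are finitely many orbits of horoballs, so one constant $\kappa$ serves for all of them. Since horoballs are open and disjoint, their frontiers lie in $X-U$.

Fix $x_0\in X-U$. When $g\in G$ is used as a point of $X$, it stands for $gx_0$. Each ball of $X$ contains only finitely many elements of $G$.

\begin{definition}
A subgroup $Q<G$ is \emph{relatively quasiconvex} if, for some $\mu_0$, every geodesic $\sigma$ with both ends in $Q$ satisfies $\sigma-U\subset\N_{\mu_0}(Q)$.
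\end{definition}

The next two facts are standard (see~\cite{Hr10}) and are also used in~\cite{MSv1}. We include proofs for completeness.

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item A bounded set meets only finitely many horoballs.
\item If $Q$ is relatively quasiconvex and $L\geq 0$, there is $\mu$ such that $\N_L(\sigma)\cap\N_L(X-U)\subset\N_\mu(Q)$ for every geodesic $\sigma$ with both ends in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From a point of a horoball $B$, move a distance $2\kappa+1$ along a limit of geodesics to $\rho(t)$. This lowers $\beta$ by $2\kappa+1$, so we reach the center of a unit ball contained in $B$. A bounded set contains only finitely many disjoint unit balls.

(2) It suffices to bound the distance from a point $v\in\sigma\cap\N_{2L}(X-U)$ to $\sigma-U$. We may assume that $v$ lies in a horoball $B$, and then $\beta(v)\geq-\kappa-2L$. Let $x,y\in\sigma-U$ be the first points outside $B$ on either side of $v$. For one of them, say $x$, the point $v$ is within $\delta$ of $[x,\rho(t)]$ for arbitrarily large $t$. Hence $d(x,v)\leq\beta(x)-\beta(v)+2\delta\leq2\kappa+2L+2\delta$.
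\end{proof}

\section{Proof of the main theorem}

Fix $Q$, $R$ and $S=Q\cap R$ as in Theorem~\ref{main}.

\begin{claim}
There is $K\geq0$, depending only on $Q$, $R$ and the action on $X$, with the following property. Let $g_1,\dots,g_n$ lie alternately in $Q$ and in $R$, and put
\[ h_0=1,\qquad h_i=g_1\cdots g_i,\qquad E_i=h_iS. \]
If $d(E_{i-1},E_i)>2K+4\delta$ for $1\leq i\leq n$, then every geodesic from $1$ to $h_n$ passes within $K+2\delta$ of each $E_i$.
\end{claim}

\subsection*{Conclusion of the proof using the claim}
Choose $M_0$ larger than $\dist(1,f)$ for each of the finitely many $f\in G$ with $d(1,f)\leq2K+4\delta$. Then \eqref{eq:deep} gives $d(S,gS)>2K+4\delta$ for all $g\in(Q'\cup R')\setminus H$.

An element of $Q'\ast_HR'$ outside $H$ is a product $g_1\cdots g_n$, with $n\geq1$, whose factors lie alternately in $Q'\setminus H$ and $R'\setminus H$. The Claim applies to it, since $d(E_{i-1},E_i)=d(S,g_iS)$. If $h_n=1$ in $G$, then the constant geodesic at $1\in E_0$ passes within $K+2\delta$ of $E_1$, which is impossible. This proves (1).

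For (2), choose $c$ with $S\subset\N_c(H)$, and put $J=\langle Q'\cup R'\rangle$. Let $\gamma$ be a geodesic with both ends in $J$. After a translation it runs from $1$ to some $g\in J$. If $g\in H$, then $\gamma-U$ is uniformly close to $Q'$ by relative quasiconvexity. Otherwise write $g=h_n$ as above. By the Claim there are $a_i\in h_iH$ and $w_i\in\gamma$ with $d(a_i,w_i)\leq K+2\delta+c$, and we may take $w_0=1$ and $w_n=g$.

The subsegments $[w_{i-1},w_i]$ cover $\gamma$. By thinness of quadrilaterals, each $w\in\gamma-U$ is therefore within $L=K+4\delta+c$ of some geodesic $[a_{i-1},a_i]$. The ends of this geodesic both lie in $h_iQ'$ or both lie in $h_iR'$. Lemma~\ref{lem:standard}(2), applied to $Q'$ and $R'$, gives $w\in\N_\mu(J)$ with $\mu$ independent of $\gamma$. Thus $J$ is relatively quasiconvex. \qed

\subsection*{Proof of the Claim}
The constant $K$ comes from the following lemma.

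\begin{lemma}[Separation]\label{lem:separation}
There is $K\geq0$ such that every geodesic from a point of $Q$ to a point of $R$ passes within $K$ of $S$.
\end{lemma}

\begin{proof}
By a \emph{cell} we mean a horoball or a single point of the orbit $Gx_0$. The group $G$ permutes the cells, and each ball meets finitely many of them. If $P$ is the stabilizer of a cell, then $S\cap P$ has finite index in $Q\cap P$ or in $R\cap P$. For a horoball this is the hypothesis, and for a point $P$ is finite. Let $\mu$ be given by Lemma~\ref{lem:standard}(2) for both $Q$ and $R$, with $L=\delta$.

Let $\gamma$ be a geodesic from $q\in Q$ to $r\in R$, and complete it to a triangle with third vertex $1$. Let $m\in\gamma$ and $m'\in[1,q]$ be internal points. We choose a cell $C$ and points $x,y,z$ as follows.
\begin{itemize}
\item If $m\in\N_\delta(X-U)$, put $x=y=z=m$. Since $m$ is within $\delta$ of $[1,q]$, some point of $Q$ is within $\mu$ of $m$. Let $C$ be that point.
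\item Otherwise the $\delta$-ball about $m$, being connected, lies in a single horoball $C$. Walk along the triangle from $m'$ to $1$, from $m$ to $q$, and from $m$ to $r$. Let $x$, $y$ and $z$ be the first points outside $C$ on these three walks.
\end{itemize}
In either case $x,y,z$ lie in $\N_\delta(X-U)\cap\N_\mu(C)$, and $y,z\in\gamma$. Moreover $x$ and $y$ are within $\delta$ of $[1,q]$, while $x$ and $z$ are within $\delta$ of $[1,r]$. So there are $a,a'\in Q$ and $b,b'\in R$ such that
\[ d(a,x),\ d(b,x),\ d(a',y),\ d(b',z)\ \leq\ \mu. \]
Make such a choice for every $\gamma$, and define the \emph{type} of $\gamma$ to be
\[ \bigl(a^{-1}b,\ \ a^{-1}C,\ \ a'^{-1}C,\ \ b'^{-1}C\bigr). \]
Each of the four entries is within $2\mu$ of $x_0$, so there are finitely many types. It therefore suffices to bound $d(\gamma,S)$ for the geodesics of a single type.

Fix one geodesic of that type, with data $a_0,b_0,a_0',b_0',C_0$, and let $P$ be the stabilizer of $C_0$. Let $\gamma$ be any geodesic of the same type. Equality of the first entries says that
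\[ s:=aa_0^{-1}=bb_0^{-1}\in S. \]
Equality of the other entries says that $s$, $a'a_0'^{-1}\in Q$ and $b'b_0'^{-1}\in R$ all carry $C_0$ to $C$. Hence
\[ a'\in S\,(Q\cap P)\,a_0' \qquad\text{and}\qquad b'\in S\,(R\cap P)\,b_0'. \]
These two sets do not depend on $\gamma$. By the property of $P$ noted above, one of them is a finite union of cosets $St$, and so lies in a bounded neighborhood of $S$. Both $a'$ and $b'$ are within $\mu$ of $\gamma$, so $d(\gamma,S)$ is bounded.
\end{proof}

We now prove the Claim with this $K$. Let $\gamma$ be a geodesic from $1$ to $h_n$. Choose $i$ for which $D=d(E_i,\gamma)$ is largest, and suppose that $D>K+2\delta$. Then $0<i<n$, because $\gamma$ meets $E_0$ and $E_n$. Choose $p_\pm\in E_{i\pm1}$ and $w_\pm\in\gamma$ with $d(p_\pm,w_\pm)\leq D$.

Of the points $h_i^{-1}p_-\in g_i^{-1}S$ and $h_i^{-1}p_+\in g_{i+1}S$, one lies in $Q$ and the other in $R$. By Lemma~\ref{lem:separation}, some $p\in E_i$ is within $K$ of $[p_-,p_+]$. So $p$ is within $K+2\delta$ of a point $v$ on one of the other three sides of the quadrilateral $p_-,p_+,w_+,w_-$, where we take $[w_-,w_+]\subset\gamma$.

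The point $v$ is not on $\gamma$, since $d(p,\gamma)\geq D$. Say that $v\in[p_+,w_+]$; the other side is treated in the same way. From $d(p_+,p)>2K+4\delta$ we get $d(p_+,v)>K+2\delta\geq d(p,v)$. Therefore
\[ D\leq d(p,w_+)\leq d(p,v)+d(v,w_+)<d(p_+,v)+d(v,w_+)\leq D, \]
a contradiction. This proves the Claim, and with it Theorems~\ref{main} and~\ref{thm:MS}. \qed

\section{The compatibility hypothesis}

The following example is not needed for the proof. It shows that compatibility of $Q'$ and $R'$ cannot replace the hypothesis on $Q$ and $R$, even when $Q\cap R$ is trivial.

\begin{example}\label{ex:two}
Let $P\cong\Z^3$ have basis $a,b,c$, and let $G=P\ast\langle u\rangle$, which is hyperbolic relative to $P$. Use the word metric for $\{a,b,c,u\}$. Put
\[ Q=\langle a,u\rangle,\qquad R=\langle b,cu\rangle. \]
Since also $G=P\ast\langle cu\rangle$, both subgroups are retracts of $G$. Hence they are undistorted, and finitely generated undistorted subgroups are relatively quasiconvex \cite[Theorem 1.5]{Hr10}. Killing $b$ and $c$ fixes $Q$ and maps $R$ into $\langle u\rangle$, so $Q\cap R<\langle u\rangle$. The exponent sums of $c$ and $u$ agree on $R$, so $Q\cap R=1$.

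For $n\geq1$ put $q=a^nu$ and $r=b^ncu$, and let
\[ Q'=\langle a^{2n},q\rangle<Q,\qquad R'=\langle r\rangle<R. \]
A nontrivial element of $R'$ has nonzero exponent sum in $u$. So $R'$ meets every conjugate of $P$ trivially, and $Q'$ and $R'$ have compatible parabolic subgroups.

Every nontrivial element of $Q'\cup R'$ has length at least $n$. For $R'$, consider the exponent sum of $b$. For $Q'$, note that $\langle a^n,u\rangle$ is free on $a^n$ and $q$, so $u^k=(a^{-n}q)^k\notin Q'$ when $k\neq0$. Thus the normal form in $G$ of a nontrivial element of $Q'$ contains a nontrivial power of $a^n$.

However, $qr^{-1}$ lies in $P$ and so commutes with $a^{2n}$. The word
\[ (a^{2n}q)\cdot r^{-1}\cdot a^{-2n}\cdot r\cdot q^{-1} \]
is reduced in $Q'\ast R'$ and trivial in $G$. So conclusion (1) fails for every $n$.
\end{example}

\end{document}
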